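\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Non-vanishing for all Coxeter groups]{Non-vanishing of Equivariant Schubert Structure Constants for All Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

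\begin{abstract}
Chen, Fan, Xiong and Yao conjectured that the ordinary Schubert structure constants determine, through the left weak order, which equivariant ones are nonzero. They proved this for three families of permutations, and type $A$ has since been settled. We prove the conjecture for every Coxeter group. This covers all finite and Kac--Moody types, and also the non-crystallographic groups, which have no flag variety. In the same generality, and for any number of factors, we prove a coefficientwise monotonicity in the left weak order and a conjecture of Robichaux, Yadav and Yong. In place of transversality we use Hodge--Riemann relations for tensor products of sheaves on the Bruhat graph.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ring of Kostant and Kumar \cite{KK} describes the equivariant cohomology of a flag variety using only its Weyl group and Cartan matrix. It makes sense for any Coxeter system $(W,S)$ of finite rank with a real Cartan matrix; see Section~\ref{sec:basic}. It has a basis of Schubert classes $\xi_w$ over the polynomial ring $R=\RR[\alpha_s: s\in S]$ in the simple roots, and the \emph{equivariant structure constants} are given by
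\[
\xi_u\cdot\xi_v=\sum_{w\in W}C_{u,v}^w\,\xi_w .
\]
The polynomial $C_{u,v}^w$ is homogeneous of degree $\ell(u)+\ell(v)-\ell(w)$. Its constant term $c_{u,v}^w$ is the \emph{ordinary structure constant}. For $W=S_n$ and $\alpha_i=t_{i+1}-t_i$, these are the structure constants of double and single Schubert polynomials.

Write $\le$ for the Bruhat order, and write $u'\le_L u$ if $\ell(u)=\ell(uu'^{-1})+\ell(u')$. Following Chen, Fan, Xiong and Yao \cite{CFXY}, consider the \emph{single, double and triple supports}
\begin{gather*}
\supp^1(u,v)=\{w: c_{u,v}^w\ne0\},\qquad \supp^2(u,v)=\{w: C_{u,v}^w\ne0\},\\
\supp^3(u,v)=\bigcup_{u'\le_L u}\supp^1(u',v).
\end{gather*}
For permutations, $\supp^3(u,v)$ is the support of the product $\mathfrak S_u(x;y)\mathfrak S_v(x;t)$ of triple Schubert calculus \cite[Theorem 2.2]{CFXY}. The two equivalent conjectures of that paper read as follows.

\begin{conj}[\cite{CFXY}]\label{conj}
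$\supp^2(u,v)=\supp^3(u,v)\cap\supp^3(v,u)$ for all $u,v$.
\end{conj}

The conjecture was stated for permutations and expected to hold in the other types. For permutations, \cite{CFXY} proves ``$\subseteq$'' in general, and ``$\supseteq$'' in the Pieri, separated descents and inverse Grassmannian cases. Zeng, Hasan, Yang, Meng and Kvinge \cite{ZHYMK} then obtained all of type $A$ by a geometric argument. Our main result places no restriction on the group.

\begin{theorem}\label{thm:main}
For every Coxeter group $W$, every Cartan matrix of $W$, and all $u,v,w\in W$,
\[
C_{u,v}^w\neq0\quad\Longleftrightarrow\quad u\le w\ \text{ and }\ c_{u',v}^w\ne0\text{ for some }u'\le_L u .
\]
In particular, Conjecture~\ref{conj} holds for every Coxeter group.
\end{theorem}

\subsection{The two inclusions via the weak order}
We prove a stronger statement, with any number of factors. For $\bu=(u_1,\dots,u_n)\in W^n$, put
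\[
\xi_\bu=\xi_{u_1}\cdots\xi_{u_n},\qquad \xi_\bu\cdot\xi_v=\sum_w C_{\bu,v}^w\,\xi_w .
\]
We regard $W^n$ as a Coxeter group. Thus $\ell(\bu)=\sum_j\ell(u_j)$, a left descent $s$ of $\bu$ is a left descent of one specified entry $u_j$, and $s\bu$ is obtained by replacing that entry with $su_j$. We write $\bu\le w$ if $u_j\le w$ for all $j$.

\begin{theorem}\label{thm:updown}
Let $\bu\in W^n$ and $v,w\in W$.
\begin{enumerate}
\item The polynomial $C_{\bu,v}^w$ has nonnegative coefficients. If $s\bu<\bu\le w$, then so does
\[
C_{\bu,v}^w-\alpha_s\,C_{s\bu,v}^w .
\]
\item If $C_{\bu,v}^w\neq0$ and $\ell(\bu)+\ell(v)>\ell(w)$, then $C_{s\bu,v}^w\ne0$ for some left descent $s$ of $\bu$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $C_{u,v}^w\ne0$, then $u\le w$, and repeated use of (2) leads down to a suitable $u'$. Conversely, (1) applies at each step of a saturated chain from $u'$ to $u$ in the left weak order. So $\supp^2(u,v)=\{w\in\supp^3(u,v):w\ge u\}$. Conjecture~\ref{conj} follows, because $\supp^2$ is symmetric in $u,v$ and every element of $\supp^3(v,u)$ lies above $u$.
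\end{proof}

For $n=1$ and finite Weyl groups, part (2) and the implication $C_{su,v}^w\ne0\Rightarrow C_{u,v}^w\ne0$ contained in part (1) form a conjecture of Robichaux, Yadav and Yong \cite[\S2.2]{RYY}. Its Grassmannian case goes back to Anderson, Richmond and Yong \cite{ARY}. The inequality in (1) was found for two factors in type $A$ in \cite[Theorem B.1.5]{ZHYMK}. The table below compares the results on Conjecture~\ref{conj}.
\[
\begin{array}{l|c|c}\hline
\text{Setting}&\subseteq&\supseteq\\\hline
S_n,\text{ three families}&\text{\cite{CFXY}}&\text{\cite{CFXY}}\\
S_n&\text{\cite{CFXY}}&\text{\cite{ZHYMK}}\\
\text{all Coxeter groups}&\text{Theorem \ref{thm:updown}(2)}&\text{Theorem \ref{thm:updown}(1)}\\\hline
\end{array}
\]

\begin{example}
Let $W=\langle s,r\rangle$ be dihedral of order $10$, and let $\varphi=2\cos(\pi/5)$. For $u=rs$ and $v=sr$,
\[
\xi_{u}\,\xi_{v}=(\varphi\alpha_s+\alpha_r)\,\xi_{srs}+(\alpha_s+\varphi\alpha_r)\,\xi_{rsr}+\varphi\,\xi_{srsr}+\varphi\,\xi_{rsrs}.
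\]
Here $\supp^3(u,v)=\supp^2(u,v)\cup\{sr\}$ and $\supp^3(v,u)=\supp^2(u,v)\cup\{rs\}$. Since $c_{s,v}^{srs}=1$ and $c_{s,v}^{rsr}=\varphi$, Theorem~\ref{thm:updown}(1) is tight for both coefficients of $\alpha_r$.
\end{example}

\subsection{The proof via Hodge--Riemann relations}
For Kac--Moody groups, the nonnegativity of $C_{u,v}^w$ is Graham's theorem \cite{Graham}. For general $W$ there is no variety on which to move cycles. Berenstein and Richmond \cite{BR} conjectured nonnegativity in this setting and proved it for groups without braid relations. We need it, so we prove it along the way.

We represent $\xi_u$ by a sheaf $E^u$ on the Bruhat graph, together with a bilinear form. This is the sheaf of Braden and MacPherson \cite{BM} for the reversed Bruhat order, and we study it with translation functors as in Fiebig \cite{Fiebig}. From $E^u\otimes E^v$ and a reduced word of $w$ we build a filtered vector space with a family of forms. We show that these forms satisfy Hodge--Riemann relations. Degree zero gives the inclusion ``$\supseteq$'', and the Hodge index theorem in degree one gives ``$\subseteq$''.

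The local relations of Section~\ref{sec:local} are modeled on Elias--Williamson \cite{EW} and Williamson \cite{Wil}, and for finite $W$ they are essentially contained in those papers. We give a direct proof that works for the reversed order on any $W$. Factoring an operator as $g^*g$ is a device from \cite{EW,Wil}, and transporting signatures along a deformation is the method of \cite{McM,dCM}.

Sections~\ref{sec:basic} and~\ref{sec:sheaves} set up the linear algebra and the sheaves. Section~\ref{sec:up} proves Theorem~\ref{thm:updown}(1) after evaluation at a positive point, and Section~\ref{sec:down} proves part (2). These two results already imply Theorem~\ref{thm:main}. Section~\ref{sec:coeff} proves (1) coefficient by coefficient.

\section{Basic Properties}\label{sec:basic}

\subsection{Schubert classes}
A \emph{Cartan matrix} of $(W,S)$ is a real matrix $(a_{sr})_{s,r\in S}$ with $a_{ss}=2$ such that, for $s\ne r$ with $sr$ of order $m$,
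\[
a_{sr}\le0,\qquad a_{sr}a_{rs}=4\cos^2(\pi/m)\ \text{ if }m<\infty,\qquad a_{sr}a_{rs}\ge4\ \text{ if }m=\infty,
\]
and $a_{sr}=a_{rs}$ if $m$ is $2$ or odd. The symmetric matrix with entries $-2\cos(\pi/m)$ qualifies, as does every generalized Cartan matrix, symmetrizable or not. The group acts on $R$ by $s\alpha_r=\alpha_r-a_{sr}\alpha_s$. We set $\deg\alpha_s=1$ and let $R_+$ be the ideal generated by the $\alpha_s$. The facts in this subsection are standard; see \cite[Chapters 2 and 4]{BB} and \cite{KK,Billey,BR}.

The positive roots $\beta$ are pairwise non-proportional, and they correspond bijectively to the reflections $s_\beta$. The \emph{Bruhat graph} has an edge $y\xrightarrow{\beta}z$ whenever $z=s_\beta y>y$. There are $\ell(z)$ edges into $z$, and we let $\Delta_z$ be the product of their labels. Fix $s\in S$. An edge $y\to ys$ has label $y\alpha_s$. Every edge $x\to x'$ not of this form has a \emph{parallel edge} $xs\to x's$ with the same label.

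Let $\cH$ be the ring of functions $f:W\to R$ with $f(z)\equiv f(y)\bmod\beta$ along every edge $y\xrightarrow{\beta}z$. For a reduced word $z=s_1\cdots s_l$, Billey's formula defines $\xi_u\in\cH$ by
\[
\xi_u(z)=\sum_J\prod_{j\in J}s_1\cdots s_{j-1}\alpha_{s_j},
\]
where $J$ runs over the subwords that are reduced words of $u$. It is the only homogeneous element of $\cH$ of degree $\ell(u)$ that is supported on $\{z\ge u\}$ and has $\xi_u(u)=\Delta_u$. Every $f\in\cH$ is uniquely a possibly infinite sum $\sum_w(\int_wf)\,\xi_w$, and the coefficient $\int_wf\in R$ depends only on the values of $f$ on $\{z\le w\}$. The operator
\[
(\partial_sf)(z)=\frac{f(zs)-f(z)}{z\alpha_s}
\]
sends $\xi_u$ to $\xi_{us}$ if $us<u$, and to $0$ otherwise. Hence for a reduced word $w=s_1\cdots s_l$,
\begin{equation}\label{eq:int}
\int_wf=(\partial_{s_1}\cdots\partial_{s_l}f)(e).
\end{equation}
Put $L=\sum_{s\in S}\xi_s$. The Chevalley formula and its transpose are
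\begin{equation}\label{eq:chev}
L\xi_x=L(x)\xi_x+\sum_{x\lessdot x'}m_{x,x'}\xi_{x'},\qquad
\int_wLf=L(w)\int_wf+\sum_{w'\lessdot w}m_{w',w}\int_{w'}f,
\end{equation}
where the sums run over Bruhat covers and all $m_{x,x'}$ are positive numbers.

Let $\iota_z$ be the automorphism of $R$ that acts on linear forms as $-z$. Then $f^\iota(z)=\iota_z(f(z^{-1}))$ defines an involution of $\cH$ with $\xi_u^\iota=\xi_{u^{-1}}$. So $\delta_sf=(\partial_sf^\iota)^\iota$ sends $\xi_u$ to $\xi_{su}$ if $su<u$, and to $0$ otherwise.

\subsection{Polarized spaces}
Let $H$ be a finite-dimensional real vector space with a finite increasing filtration $H_{\le k}$ and a symmetric bilinear form $Q$. We call $H$ \emph{polarized} if $Q$ is nondegenerate on every $H_{\le k}$, and $(-1)^kQ$ is positive definite on
\[
P^kH=H_{\le k}\cap(H_{\le k-1})^\perp\cong\gr^kH .
\]
We then write $\|a\|^2=(-1)^kQ(a,a)$ on $\gr^kH$. Equivalently, every $H_{\le k}$ is nondegenerate of signature $\sum_{j\le k}(-1)^j\dim\gr^jH$. This condition is open in $Q$, and it is preserved by orthogonal sums and tensor products.

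\begin{lemma}\label{lem:glue}
Let $A,B$ be filtered spaces with forms $Q_A,Q_B$, where $A$ is polarized. Let $\rho:B\to A$ preserve the filtrations, and let $q>0$. Give $N=A\oplus B$ the form $qQ_B-Q_A$ and the filtration
\[
N_{\le k}=\{(a,b): b\in B_{\le k},\ a-\rho b\in A_{\le k-1}\}.
\]
Then $N$ is polarized if and only if $B$ is polarized and $q\|b\|^2>\|(\gr\rho)b\|^2$ for all nonzero homogeneous $b\in\gr B$.
\end{lemma}

\begin{proof}
Suppose that $B_{\le k-1}$ is polarized. Then $N_{\le k}$ is the orthogonal sum of $A_{\le k-1}$, $B_{\le k-1}$ and the graph of $\gr\rho:P^kB\to P^kA$. We have $\dim\gr^jN=\dim\gr^{j-1}A+\dim\gr^jB$. So $N_{\le k}$ is nondegenerate of the required signature exactly when $(-1)^kq\,Q_B(b,b)>\|(\gr\rho)b\|^2$ for all nonzero $b\in P^kB$. This inequality makes $B_{\le k}$ polarized. Both directions follow by induction on $k$.
\end{proof}

\begin{lemma}\label{lem:bound}
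Let $g:M\to N$ and $g^*:N\to M$ be adjoint maps between polarized spaces, with $gM_{\le k}\subseteq N_{\le k+1}$ and $g^*N_{\le k}\subseteq M_{\le k}$ for all $k$. Suppose that $g^*g$ is a scalar $c>0$. Then every $a\in\gr^kM$ is the image of some $b\in\gr^kN$ with $\|a\|^2\ge c\|b\|^2$.
\end{lemma}

\begin{proof}
Let $T=\gr^kg^*$, and let $T^\dagger$ be its adjoint for the norms. For $a\in P^kM$, the vector $ga$ is orthogonal to $N_{\le k-1}$. So $ga=b_k+b_{k+1}$ with $b_j\in P^jN$, and $b_k=T^\dagger a$. Then
\[
c\|a\|^2=(-1)^kQ(ga,ga)=\|b_k\|^2-\|b_{k+1}\|^2\le\|T^\dagger a\|^2 .
\]
Thus $TT^\dagger\ge c$, and $b=T^\dagger(TT^\dagger)^{-1}a$ is as required.
\end{proof}

From now on $t$ denotes a \emph{positive point}, that is, an assignment of positive real values to the simple roots. For a graded free $R$-module $E$ of finite rank, put $\overline E=E/R_+E$, and let $E|_t$ be the specialization of $E$ at $t$. We filter $E|_t$ by the images of the elements of degree $\le k$, so that $\gr(E|_t)=\overline E$. We write $E[1]$ for $E$ with all degrees raised by one.

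\section{Sheaves on the Bruhat Graph}\label{sec:sheaves}

This section adapts constructions of \cite{BM,Fiebig} to our setting.

\subsection{Pure sheaves}
A \emph{sheaf} $E$ consists of graded free $R$-modules $E_z$ of finite rank, for $z\in W$, and graded $R$-linear maps $\rho:E_z\to E_y/\beta E_y$, for the edges $y\xrightarrow\beta z$. Morphisms, direct sums and tensor products are defined stalk by stalk. A \emph{section} over $I\subseteq W$ is a family $(m_z)_{z\in I}$ with $\rho(m_z)\equiv m_y\bmod \beta$ along the edges in $I$. Put
\[
E_{\partial z}=\bigoplus_{y\xrightarrow\beta z}E_y/\beta E_y,\qquad E_z^!=\ker(E_z\to E_{\partial z}).
\]
We call $E$ \emph{generated} if every element of every stalk extends to a global section. We call it \emph{pure} if, in addition, every section over a lower set of the Bruhat order extends to $W$. Extending one vertex at a time shows that $E$ is pure exactly when, for each $z$, the stalk $E_z$ and the sections over $\{y<z\}$ have the same image in $E_{\partial z}$.

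Let $E^u$ be the sheaf supported on $\{z\ge u\}$ with $E^u_u=R$, whose stalk at each $z>u$ is the minimal graded free cover of the image in $E^u_{\partial z}$ of the sections over $\{y<z\}$. It is pure, and minimality means that
\begin{equation}\label{eq:min}
(E^u_z)^!\subseteq R_+E^u_z\qquad(z\ne u).
\end{equation}
The stalks live in degrees $\ge0$. So by \eqref{eq:min}, the element $1\in E^u_u$ extends to a unique global section $1$ of degree zero, and this section spans the degree zero part of every stalk.

\begin{lemma}\label{lem:dec}
A pure sheaf $E$ is isomorphic to $\bigoplus_xV_x\otimes E^x$, where the graded vector space $V_x$ is isomorphic to the image of $E_x^!$ in $\overline{E}_x$.
\end{lemma}

\begin{proof}
Suppose the isomorphism is given below $z$. Then $E_z$ and $\bigoplus_{x<z}V_x\otimes E^x_z$ are free covers of the same module, and the second is minimal. So $E_z$ is the direct sum of the second and a free module $V_z\otimes R$ contained in $E_z^!$.
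\end{proof}

Let $\cO$ be the sheaf with stalks $R$ and the reduction maps. Its sections over a lower set are combinations of Schubert classes, so $\cO$ is pure. By Lemma~\ref{lem:dec}, $\cO=E^e$.

A \emph{pairing of degree $h$} on $E$ is a symmetric morphism $E\otimes E\to\cO$ that raises degrees by $h$. It consists of $R$-valued forms $\pr{\ }{\ }_z$ on the stalks, and it sends two global sections to an element of $\cH$. The labels of the edges into $z$ are pairwise coprime, so
\begin{equation}\label{eq:div}
\pr{E_z^!}{E_z}_z\subseteq\Delta_zR .
\end{equation}
For the same reason, two pairings that agree below $z$ are congruent modulo $\Delta_z$ at $z$.

\begin{lemma}\label{lem:pair}
The sheaf $E^u$ has a pairing of degree $\ell(u)$ with $\pr11=\xi_u$.
\end{lemma}

\begin{proof}
Set $\pr11_u=\Delta_u$, and suppose the pairing is defined below some $z>u$. Extend the members of a homogeneous basis of $E^u_z$ to homogeneous sections. The pairing of two of them is a section of $\cO$ over $\{y<z\}$. Use a homogeneous extension of it to define the value at $z$. The characterization of $\xi_u$ gives $\pr11=\xi_u$.
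\end{proof}

We fix such a pairing on each $E^u$.

\subsection{Translation functors}
Fix $s\in S$, and define $\eta\in\cH$ by $\eta(z)=-z\alpha_s$. Let $E$ be a generated sheaf. For an edge $y\xrightarrow\beta z=ys$, lift $\rho$ to a graded map $\hat\rho:E_z\to E_y$. The sections of $E$ over $\{y,z\}$ form the free module
\begin{equation}\label{eq:N}
N=\{(\hat\rho b+\beta a,\ b): a\in E_y,\ b\in E_z\}.
\end{equation}
All of them extend globally, since for a global section $m$ the section $(\eta-\beta)m$ restricts to $(-2\beta m_y,0)$.

Define $(\theta_sE)_y=(\theta_sE)_z=N$. Along $y\to z$ use reduction modulo $\beta$. Along any other edge $x\xrightarrow\gamma x'$ use $\rho\oplus\rho$, taken along this edge and its parallel. This is well defined for two reasons. The map $(\theta_sE)_x/\gamma\to(E_x\oplus E_{xs})/\gamma$ is injective, because $\gamma$ is prime to $x\alpha_s$. And $\rho\oplus\rho$ lands in its image, as one sees on global sections.

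Every global section $m$ of $E$ gives a global section $\tilde m$ of $\theta_sE$, and these fill the stalks. So $\theta_s$ is an additive functor on generated sheaves. A pairing on $E$ induces one on $\theta_sE$, of degree one less:
\[
\pr{(a,b)}{(a',b')}=\frac{\pr b{b'}_z-\pr a{a'}_y}{\beta},\qquad\text{so that}\qquad\pr{\tilde m}{\tilde m'}=\partial_s\pr m{m'}.
\]
Define $g:E\to\theta_sE$ of degree one and $g^*:\theta_sE\to E$ of degree zero by
\[
g_y(a)=(-\beta a,0),\quad g_z(b)=(0,\beta b),\quad g_y^*(a,b)=a,\quad g_z^*(a,b)=b .
\]
These are morphisms. For $g$, use $g_z(b)-g_y(\hat\rho b)\in\beta N$ along $y\to z$, and $\eta\in\cH$ along the other edges. They are adjoint, $g^*g=\eta$, and $g^*\tilde m=m$.

Call a sheaf $F$ \emph{$s$-invariant} if $F_x=F_{xs}$ for all $x$, the map along each edge $y\to ys$ is reduction, and parallel edges carry the same map. Then
\begin{equation}\label{eq:inv}
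F_z^!=\beta F_y^!\qquad\text{for }y\xrightarrow\beta z=ys .
\end{equation}
The sheaf $\theta_sE$ is $s$-invariant.

\begin{lemma}\label{lem:pure}
If $E$ is pure, then so is $\theta_sE$. If $us>u$, then $E^u$ is $s$-invariant.
\end{lemma}

\begin{proof}
For $y<ys$, the set $\Omega_y=\{x\le ys\}\setminus\{y,ys\}$ is a lower set, and it is stable under right multiplication by $s$. Let $F$ be $s$-invariant, and call a section $m$ invariant if $m_x=m_{xs}$ for all $x$. Suppose that invariant sections over stable lower sets extend to global invariant sections, and that these fill the stalks. We claim that $F$ is pure.

Any section $\sigma$ over a stable lower set equals $m+\eta m'$, where
\[
m_x=\frac{\sigma_x+\sigma_{xs}}2,\qquad m'_x=\frac{\sigma_x-\sigma_{xs}}{2\eta(x)} .
\]
Both $m$ and $m'$ are invariant sections, since $\eta(x)$ is prime to the labels of the other edges at $x$. So $\sigma$ extends globally. Next let $\sigma$ be a section over $\{x<ys\}$, where $y<ys$. After subtracting a global section it vanishes on $\Omega_y$, and then $\sigma_{ys}=\sigma_y$ extends it to $ys$. Hence a section over any lower set $I$ extends to the stable lower set $I\cup Is$, and from there to $W$. This proves the claim.

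The invariant sections of $\theta_sE$ are the sections of $E$, so $\theta_sE$ is pure. For $us>u$, build an $s$-invariant sheaf $F$ on the pairs $y<ys$ in order of length. Put $F_u=F_{us}=R$. For $y\ne u$, let $F_y=F_{ys}$ be the minimal free cover of the image in $F_{\partial y}$ of the invariant sections over $\Omega_y$. By the claim, $F$ is pure. Minimality, \eqref{eq:inv} and Lemma~\ref{lem:dec} give $F\cong E^u$.
\end{proof}

We also need translation on the left. Let $E^\iota$ have stalk $E_{z^{-1}}$ at $z$, with the module structure and the pairing transported by $\iota_z$. For an edge $y\xrightarrow\beta z$, both $\iota_y$ and $\iota_z$ send the label of $y^{-1}\to z^{-1}$ to $\pm\beta$, and they agree modulo $\beta$. So $E^\iota$ is a sheaf, and it is generated or pure when $E$ is. Put $\vartheta_sE=(\theta_sE^\iota)^\iota$. Since $\eta^\iota$ is the constant $\alpha_s$, we obtain adjoint morphisms $g:E\to\vartheta_sE$ and $g^*:\vartheta_sE\to E$, of degrees one and zero, and sections $\tilde m$ of $\vartheta_sE$, with
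\begin{equation}\label{eq:left}
g^*g=\alpha_s,\qquad g^*\tilde m=m,\qquad\pr{\tilde m}{\tilde m'}=\delta_s\pr m{m'} .
\end{equation}

\section{Local Hodge--Riemann Relations}\label{sec:local}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:local}
Let $u\in W$ and $s\in S$.
\begin{enumerate}
\item Every $E^u_z|_t$ is polarized. For $z\neq u$, the stalk $E_z^u$ is generated in degrees less than $(\ell(z)-\ell(u))/2$.
\item If $us<u$, then $\theta_sE^u$ is an orthogonal sum $\bigoplus_xV_x\otimes E^x$, where $V_x$ is a polarized space concentrated in degree $(\ell(x)-\ell(u)+1)/2$. This degree is positive for every nonzero $V_x$ with $x\ne us$.
\item If $us>u$, then $\theta_sE^u\cong E^u\oplus E^u[1]$, and the pairing vanishes on the first summand.
\end{enumerate}
Parts (2) and (3) also hold with $\vartheta_s$ and $su$ in place of $\theta_s$ and $us$.
\end{theorem}

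We begin with a rigidity property of pairings.

\begin{lemma}\label{lem:rigid}
Let $\bigoplus_xV_x\otimes E^x$ carry a pairing of degree $h$, with each $V_x$ concentrated in degree $(\ell(x)-h)/2$. Suppose that the degree bound of Theorem~\ref{thm:local}(1) holds at all vertices $\le y$. Then at these vertices the sum is orthogonal, and the pairing on $V_x\otimes E^x$ is the product of the real form $\pr{\ }{\ }_x/\Delta_x$ on $V_x$ and the fixed pairing on $E^x$.
\end{lemma}

\begin{proof}
The form on $V_x$ is real-valued by \eqref{eq:div}. Suppose that the two pairings agree below $z$. Their difference at $z$ has values in $\Delta_zR$. The generators of the stalk have degree at most $(\ell(z)-h)/2$, with equality only on $V_z$. So the difference can be nonzero only on $V_z\times V_z$, where it vanishes by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Whenever $us<u$, fix a decomposition $\theta_sE^u=\bigoplus_xV_x\otimes E^x$, using Lemmas~\ref{lem:dec} and~\ref{lem:pure}. By \eqref{eq:inv}, $V_x=0$ if $xs<x$. We prove the following statements by induction on $\ell(z)$, for all $u$ at once. Here $E=E^u$ and $d=(\ell(z)-\ell(u))/2$.
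\begin{itemize}
\item[(a)] If $z\ne u$, then $E_z$ is generated in degrees $<d$.
\item[(b)] $E_z|_t$ is polarized.
\item[(c)] The form $\pr{\ }{\ }_z/\Delta_z$ identifies $E_z^!$ with $\Hom_R(E_z,R)$.
\item[(d)] Let $zs<z$. If $us>u$, then the forms on $E_{zs}=E_z$ agree. If $us<u$, then $V_{zs}$ lies in degree $d$ and is polarized by $\pr{\ }{\ }_{zs}/\Delta_{zs}$.
\end{itemize}
They are immediate if $z=u$ or $z\not\ge u$. So let $z>u$, let $s$ be any right descent of $z$, and put $y=zs$ and $\beta=y\alpha_s$. Then $\Delta_z=\beta\Delta_y$.

Suppose first that $us>u$, so that $E_y=E_z$ by Lemma~\ref{lem:pure}. The two forms are congruent modulo $\beta$. By (d) at shorter vertices, applied along parallel edges, they are also congruent modulo $\Delta_y$. On generators their values have degree at most $\ell(y)$, so they agree. Now (a), (b) and (c) follow from the same statements at $y$ and \eqref{eq:inv}.

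Suppose from now on that $us<u$. Then $y\ne u$, so $E_y$ is generated in degrees $\le d-1$. Write
\[
N=(\theta_sE)_y=N'\oplus(V\otimes R),\qquad N'=\bigoplus_{x<y}V_x\otimes E^x_y,\qquad V=V_y .
\]
By induction and Lemma~\ref{lem:rigid}, $N'$ is generated in degrees $<d$, the space $N'|_t$ is polarized, and $\pr{\ }{\ }/\Delta_y$ identifies $N'^!$ with $\Hom_R(N',R)$. We have $N^!=N'^!\oplus(V\otimes R)$ and $N'^!\subseteq R_+N'$. The pairing has degree $\ell(u)-1=\ell(y)-2d$. So, with superscripts denoting degrees, \eqref{eq:div} gives
\begin{equation}\label{eq:orth}
\pr{V^j}{N^{k}}=0\qquad\text{if }j+k<2d .
\end{equation}
Write $g,g^*$ for $g_y,g^*_y$. The sequence $0\to E_y\xrightarrow{g}N\to E_z\to0$ is split exact. The elements of $N^!$ are the sections of $E$ over $\{x\le z\}$ that are supported on $\{y,z\}$. Since $E$ is pure,
\begin{equation}\label{eq:costalk}
g^*N^!=E_y^!,\qquad N^!\cap\ker g^*=0\oplus E_z^! .
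\end{equation}

\smallskip\noindent\textbf{Step 1: the map $\bar g:\overline E_y\to\overline N=\overline{N'}\oplus V$.}
Let $0\ne a\in P^k(E_y|_t)$, so that $k+1\le d$. Write $ga=\mu+\nu$ with $\mu\in(N'|_t)_{\le k+1}$ and $\nu\in V_{\le k+1}$. By \eqref{eq:orth}, $\nu$ is orthogonal to $N'|_t$. By adjointness, $ga$ is orthogonal to $(N'|_t)_{\le k-1}$. So $\mu=\mu_k+\mu_{k+1}$ with $\mu_j\in P^j(N'|_t)$. From $g^*g=-\beta$ we get
\[
0<\beta(t)\|a\|^2=-\|\mu_k\|^2+\|\mu_{k+1}\|^2+(-1)^{k+1}\pr\nu\nu .
\]
If $k+1<d$, then $\pr\nu\nu=0$, so $\mu_{k+1}\neq0$. If $k+1=d$, then $\mu_{k+1}=0$, and only the top component of $\nu$ contributes to $\pr\nu\nu$. Therefore:
\begin{itemize}
\item[(i)] for $k+1<d$, the component $\overline E_y^{\,k}\to\overline{N'}^{\,k+1}$ of $\bar g$ is injective;
\item[(ii)] $(-1)^d\pr{\ }{\ }/\Delta_y$ is positive definite on $V'=\bar g\,\overline E_y^{\,d-1}\subseteq V^d$.
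\end{itemize}
If $d$ is not an integer, then $V'=0$.

\smallskip\noindent\textbf{Step 2: $V=V'$.}
Let $\nu\in V^j$, and assume that $\nu\perp V'$ if $j=d$. By (ii), it is enough to prove that $\nu=0$. We do this by increasing induction on $j$.

Put $k=2d-1-j$. For $a\in E_y^k$, the quotient $\pr{ga}{\nu}/\Delta_y$ is a real number that depends only on $\bar a$. We claim that some $\mu\in N'^!$ of degree $j$ satisfies
\begin{equation}\label{eq:kill}
\pr{ga}{\nu-\mu}=0\qquad\text{for all }a\in E_y^k .
\end{equation}
If $j<d$, then $\overline E_y^{\,k}=0$, and $\mu=0$ works. If $j=d$, then $\mu=0$ works because $\nu\perp V'$. If $j>d$, then $k+1<d$, and $ga\in N'$ because $V$ is already known to vanish below degree $d$. By (i), our functional on $\overline E_y^{\,k}$ extends to $\overline{N'}^{\,k+1}$. Since $N'^!\cong\Hom_R(N',R)$, the extension is represented by some $\mu$. This proves the claim.

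By \eqref{eq:kill} and (c) at $y$, the element $g^*(\nu-\mu)$ lies in $R_+E_y^!=g^*(R_+N^!)$. So $\nu$ is congruent modulo $R_+N$ to an element of $N^!\cap\ker g^*$. By \eqref{eq:costalk} and \eqref{eq:min}, the image of $\nu$ in $\overline E_z$ is zero. Hence $\nu=\bar g\bar a$ in $\overline N$ for some $\bar a\in\overline E_y^{\,j-1}$. If $j<d$, then $\bar a=0$ by (i). If $j=d$, then $\nu\in V'\cap V'^\perp=0$. If $j>d$, then $\overline E_y^{\,j-1}=0$. In each case $\nu=0$.

\smallskip\noindent\textbf{Step 3: closing the induction.}
Step 2 and (ii) give (d). They also show that $\overline E_z=\overline N/\bar g\overline E_y$ is a quotient of $\overline{N'}$, which gives (a). By \eqref{eq:orth}, $N$ is the orthogonal sum of $N'$ and $V\otimes R$. So $N|_t$ is polarized, and Lemma~\ref{lem:glue} with $q=1$, applied to \eqref{eq:N}, gives (b). Moreover, $\pr{\ }{\ }/\Delta_y$ identifies $N^!$ with $\Hom_R(N,R)$. The functionals that vanish on $gE_y$ correspond to $N^!\cap\ker g^*=0\oplus E_z^!$. Since $\pr{(0,b)}{(a',b')}/\Delta_y=\pr b{b'}_z/\Delta_z$, this is (c).

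\smallskip
Part (1) is now proved. Part (2) follows from (d) and Lemma~\ref{lem:rigid}, since $us$ is the only vertex shorter than $u$ at which $\theta_sE^u$ is nonzero. For (3), use the maps $a\mapsto(a,a)$ and $a\mapsto(-\beta a,\beta a)$ into \eqref{eq:N}, together with (d). Finally, $(E^x)^\iota$ is isometric to $E^{x^{-1}}$ by Lemmas~\ref{lem:dec} and~\ref{lem:rigid}. This transfers (2) and (3) to $\vartheta_s$.
\end{proof}

\section{Going Up in the Weak Order}\label{sec:up}

In this section $v$ is treated as one more entry of $\bu$, and we write $C_\bu^w=\int_w\xi_\bu$.

\begin{theorem}\label{thm:up}
At every positive point $t$ we have $C_\bu^w(t)\ge0$. If $s\bu<\bu\le w$, then
\[
C_\bu^w(t)\ge\alpha_s(t)\,C_{s\bu}^w(t).
\]
\end{theorem}

Put $E^\bu=E^{u_1}\otimes\cdots\otimes E^{u_n}$. This sheaf is generated, its stalks are polarized at $t$, and $\pr11=\xi_\bu$. If $s$ belongs to the $j$-th entry, then $\vartheta_s$, $g$, $g^*$, $m\mapsto\tilde m$ and $\delta_s$ act on the $j$-th factor only. Parts (2) and (3) of Theorem~\ref{thm:local} then hold for $\vartheta_sE^\bu$.

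\subsection{A family of forms}
Fix $t$ and a reduced word $w=s_1\cdots s_l$. For a generated sheaf $E$, define the filtered space
\[
M(E)=(\theta_{s_1}\cdots\theta_{s_l}E)_e|_t .
\]
As a vector space it is the direct sum of the $E_z|_t$, where $z\le w$ runs over the products of the $2^l$ subwords. A \emph{form} on $E$ is any family $Q=(Q_z)$ of symmetric forms on the spaces $E_z|_t$; only the vertices $z\le w$ will matter. A pairing specializes to a form. For $\tau\in\RR$, define a form on $\theta_sE$ by
\[
(\theta_s^\tau Q)_z=\frac{\exp(\tau\gamma)\,Q_{zs}-\exp(-\tau\gamma)\,Q_z}{\gamma},\qquad\gamma=(z\alpha_s)(t).
\]
For $\bt\in\RR^l$, let $Q^{\bt}=(\theta_{s_1}^{\tau_1}\cdots\theta_{s_l}^{\tau_l}Q)_e$. This form on $M(E)$ is an orthogonal sum of multiples of the $Q_z$, with multipliers independent of $E$. So $M$ preserves orthogonal sums and adjoint pairs. A global section $m$ of degree $k$ gives a vector of $M(E)_{\le k}$, also denoted by $m$. If $Q$ comes from a pairing, then \eqref{eq:int} gives
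\begin{equation}\label{eq:Q0}
Q^{0}(m,m')=\Big(\int_w\pr m{m'}\Big)(t).
\end{equation}
Let $U\subseteq\RR^l$ be the open set of those $\bt$ at which $M(\cO)$ is polarized.

\begin{lemma}\label{lem:path}
Let finitely many generated sheaves be given, each with a compact set of forms that are polarized at all vertices $\le w$. Then some connected component $U_0$ of $U$ has $0$ in its closure and contains a point $\bt$ at which all the resulting spaces $(M(E),Q^{\bt})$ are polarized.
\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Put $s=s_l$, and let primes refer to the word $s_1\cdots s_{l-1}$. By Lemma~\ref{lem:glue} and compactness, there is $K>0$ such that $\theta_s^KQ$ is polarized at all vertices $\le ws$, for each of the given forms $Q$.

For $\tau>0$, the sections $\tilde1$ and $\tau\tilde\eta$ identify $\theta_s\cO$ with $\cO\oplus\cO[1]$. In this basis, $\theta_s^\tau$ turns the form of $\cO$ into $2\tau G^\tau$, where
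\[
G^\tau_z=\begin{pmatrix}\sinh(\tau\gamma)/(\tau\gamma)&\cosh(\tau\gamma)\\ \cosh(\tau\gamma)&\tau\gamma\sinh(\tau\gamma)\end{pmatrix},\qquad
G^0_z=\lim_{\tau\to0}G^\tau_z=\begin{pmatrix}1&1\\1&0\end{pmatrix}.
\]
These matrices have a positive first entry and determinant $-1$, so they are polarized. Apply the induction hypothesis to the forms $\theta_s^KQ$ together with the forms $G^\tau$ for $0\le\tau\le K$. This yields $\bt'\in U_0'$. The point $\bt=(\bt',K)$ polarizes the given spaces, and $\{\bt'\}\times(0,K]\subseteq U$. Let $U_0$ be the component containing this segment.

Since $G^0_z$ does not depend on $z$, the space $M'(\cO\oplus\cO[1])$ with the form induced by $G^0$ is the tensor product of $M'(\cO)$ with a polarized plane. It is therefore polarized throughout $U_0'$. By openness, for any compact path $\Gamma$ in $U_0'$ starting at $\bt'$, there is $\varepsilon>0$ with $\Gamma\times(0,\varepsilon)\subseteq U_0$. So the closure of $U_0$ contains $U_0'\times\{0\}$, and hence contains $0$.
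\end{proof}

\subsection{Global Hodge--Riemann relations}

\begin{theorem}\label{thm:global}
For each $n$ there is a set $U_0\subseteq\RR^l$, with $0$ in its closure, such that $(M(E^\bu),Q^{\bt})$ is polarized for all $\bt\in U_0$ and all $\bu\in W^n$.
\end{theorem}

\begin{proof}
We have $M(E^\bu)=0$ unless $\bu\le w$. Apply Lemma~\ref{lem:path} to the finitely many remaining sheaves. The set of $\bt\in U_0$ that polarize all the $M(E^\bu)$ is then open and nonempty. It remains to show that it is closed in $U_0$.

Let a sequence in this set converge to $\bt\in U_0$. We claim that along the sequence, the norms on $\gr^kM(E^\bu)$ are bounded below by a fixed norm. We use induction on $2k+\ell(\bu)$, noting that only $k\ge0$ occurs. If $\ell(\bu)=0$, then $E^\bu=\cO$, and the claim holds because $\bt\in U$. Otherwise choose a left descent $s$ of $\bu$. By Theorem~\ref{thm:local}(2), the orthogonal sum
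\[
N=M(\vartheta_sE^\bu)=\bigoplus_\by V_\by\otimes M(E^\by)
\]
is polarized along the sequence. The space $\gr^kN$ is the sum of the $V_\by\otimes\gr^jM(E^\by)$ with
\[
2j+\ell(\by)=2k+\ell(\bu)-1 ,
\]
so its norms are bounded below by induction. By \eqref{eq:left}, Lemma~\ref{lem:bound} applies to $g:M(E^\bu)\to N$ with $c=\alpha_s(t)$. The map $\gr g^*$ does not depend on $\bt$, so the claim follows for $\gr^kM(E^\bu)$.

Fix a basis of $M(E^\bu)$ adapted to the filtration. The Gram determinant of $M(E^\bu)_{\le k}$ is, up to sign, the product of the Gram determinants of the norms on $\gr^j$ for $j\le k$. By the claim, it stays away from zero. So the limit form is nondegenerate on each $M(E^\bu)_{\le k}$, with the same signature as along the sequence. Thus it is polarized.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
By \eqref{eq:N}, if a sheaf lives in degrees $\ge0$ and one section spans the degree zero parts of all stalks, then the same holds for its translates. So $M(E^\bu)_{\le0}$ is spanned by $1$, and $M(\vartheta_sE^\bu)_{\le0}$ is spanned by $\tilde1$.

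For $\bt\in U_0$ we have $Q^{\bt}(1,1)\ge0$. If $s\bu<\bu\le w$, then $1\neq0$ in $M(E^\bu)$, because $\xi_\bu(w)$ is positive at $t$. Its only preimage of degree zero under $g^*$ is $\tilde1$. So Lemma~\ref{lem:bound} gives $Q^{\bt}(1,1)\ge\alpha_s(t)\,Q^{\bt}(\tilde1,\tilde1)$. Let $\bt\to0$, and use \eqref{eq:Q0} and $\pr{\tilde1}{\tilde1}=\xi_{s\bu}$.
\end{proof}

\section{Going Down in the Weak Order}\label{sec:down}

We now prove Theorem~\ref{thm:updown}(2). Fix $v,w$ and a positive point $t$, and put $I(f)=(\int_wf\xi_v)(t)$. The key step is the following consequence of the Hodge index theorem.

\begin{lemma}\label{lem:index}
Let $r\bx<\bx=s\bu<\bu$, where $r,s$ are simple reflections of $W^n$. If $I(\xi_\bx)=I(\xi_{r\bx})=0$, then
\[
I(\xi_\bu)\,I(L\xi_{r\bx})=I(\delta_r\xi_\bu)\,I(L\xi_\bx).
\]
\end{lemma}

\begin{proof}
Let $F=(\vartheta_r\vartheta_sE^\bu)\otimes E^v$, and take $U_0$ from Theorem~\ref{thm:global} for $n+1$ factors. By Theorem~\ref{thm:local}(2), $F$ is the orthogonal sum of the sheaves $V_\by\otimes\vartheta_rE^\by\otimes E^v$. If $r\by<\by$, this summand contributes a polarized space to $M(F)$ for $\bt\in U_0$. If $r\by>\by$, then $\by\ne\bx$, so $V_\by$ has positive degree. By Theorem~\ref{thm:local}(3), the form then vanishes on the part of $M(F)_{\le1}$ coming from this summand.

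As in the proof of Theorem~\ref{thm:up}, $\dim M(F)_{\le0}\le1$. Hence $Q^{\bt}$ has at most one positive eigenvalue on $M(F)_{\le1}$. By continuity, so does $Q^0$.

The sections $p=\tilde1$ and $q=g1$ of $\vartheta_sE^\bu$ satisfy $\pr pp=\xi_\bx$ and $\pr pq=\xi_\bu$. Applying the constructions for $\vartheta_r$, and tensoring with $1$, gives four sections $\tilde p,\ gp,\ \tilde q,\ L\tilde p$ of $F$ of degree at most one. By \eqref{eq:left}, the pairings among the first two are $\xi_{r\bx}\xi_v$, $\xi_\bx\xi_v$ and $\alpha_r\xi_\bx\xi_v$. So by \eqref{eq:Q0}, their Gram matrix for $Q^0$ is
\[
\begin{pmatrix}0&B\\B^{\mathsf T}&*\end{pmatrix},\qquad
B=\begin{pmatrix}I(\delta_r\xi_\bu)&I(L\xi_{r\bx})\\ I(\xi_\bu)&I(L\xi_\bx)\end{pmatrix}.
\]
If $B$ were invertible, this matrix would have two positive eigenvalues. So $\det B=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:updown}(2)]
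A nonzero polynomial is nonzero at some positive point. So it is enough to prove the statement for the values at $t$. Take a counterexample $(\bu,w)$ with $\ell(\bu)$ minimal. By Theorem~\ref{thm:up}, this means that
\[
\ell(\bu)+\ell(v)>\ell(w),\qquad I(\xi_\bu)>0,\qquad I(\delta_r\xi_\bu)=0\ \text{ for all }r .
\]
We have $\ell(\bu)>0$, since $\int_w\xi_v=0$ for $w\ne v$. Choose a left descent $s$ and put $\bx=s\bu$. Then $I(\xi_\bx)=0$. The first formula in \eqref{eq:chev}, applied to the factor that was shortened, and the nonnegativity in Theorem~\ref{thm:up} give $I(L\xi_\bx)>0$.

Let $r$ be any left descent of $\bx$. Since $\bx\le w$ and $v\le w$, Theorem~\ref{thm:up} gives $I(\xi_{r\bx})=0$. Lemma~\ref{lem:index} then gives $I(L\xi_{r\bx})=0$. By the second formula in \eqref{eq:chev},
\[
\sum_{w'\lessdot w}m_{w',w}\,C_{\bx,v}^{w'}(t)>0,\qquad\sum_{w'\lessdot w}m_{w',w}\,C_{r\bx,v}^{w'}(t)=0 .
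\]
All terms are nonnegative. So some $w'\lessdot w$ has $C_{\bx,v}^{w'}(t)>0$, while $C_{r\bx,v}^{w'}(t)=0$ for every left descent $r$ of $\bx$. Since $\ell(\bx)+\ell(v)>\ell(w')$, the pair $(\bx,w')$ is a smaller counterexample. This is a contradiction.
\end{proof}

\section{Monomial Coefficients}\label{sec:coeff}

It remains to prove Theorem~\ref{thm:updown}(1). We extract coefficients by a Coxeter version of the usual bundle over a product of projective spaces; compare \cite{And}. If $v\not\le w$, both polynomials vanish. So we may again absorb $v$ into $\bu$.

Enlarge the Coxeter system by attaching to each $r\in S$ a sufficiently long path $r,r^{(1)},r^{(2)},\dots$ of new generators. The new off-diagonal Cartan entries are $-1$ between neighbors on these paths and $0$ elsewhere. Let $W'$ be the subgroup generated by the new generators. For $\bk\in\mathbb N^S$, put
\[
x_\bk=\prod_{r\in S}r^{(k_r)}\cdots r^{(1)},\qquad\zeta_r=\alpha_r+\xi_{r^{(1)}},\qquad b_{r,i}=\alpha_r+\alpha_{r^{(1)}}+\dots+\alpha_{r^{(i)}} .
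\]

\begin{lemma}\label{lem:coeff}
Let $P\in R$ be homogeneous, and put $f=P\,C_\bu^w$. Then
\[
\int_{x_\bk w}P(\zeta)\,\xi_\bu=
\begin{cases}0,&\deg f<|\bk|,\\ [\alpha^\bk]f,&\deg f=|\bk|,\\ \sum_{r\in S}(b_{r,0}+\dots+b_{r,k_r})\,[\alpha_r\alpha^\bk]f,&\deg f=|\bk|+1.\end{cases}
\]
\end{lemma}

\begin{proof}
For $x,x'\in W'$ and $y,z\in W$, Billey's formula gives $\xi_{xy}(x'z)=\xi_x(x')\cdot x'(\xi_y(z))$ and $\zeta_r(x'z)=x'\alpha_r$. So on the lower set $W'W$ we have
\[
\xi_{xy}=\xi_x\xi_y,\qquad\xi_\bu=\sum_{y\in W}C_\bu^y(\zeta)\,\xi_y,\qquad\xi_{x_\bk}=\prod_{r\in S}\prod_{0\le i<k_r}(\zeta_r-b_{r,i}).
\]
The last identity is the usual formula for the Schubert classes of projective spaces. Hence the integral is the coefficient of this product in the Newton expansion of $f(\zeta)$, which has the stated values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:updown}(1)]
By Lemma~\ref{lem:coeff}, every coefficient of $C_\bu^w$ is an ordinary structure constant of the enlarged group. It is nonnegative by Theorem~\ref{thm:up}.

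Now let $s\bu<\bu\le w$ and $|\bk|=\ell(\bu)-\ell(w)-1$. Put
\[
A=[\alpha_s\alpha^\bk]\,C_\bu^w,\qquad B=[\alpha^\bk]\,C_{s\bu}^w .
\]
We must show that $A\ge B$. Apply Theorem~\ref{thm:up} to $x_\bk w$, and let $t$ tend to the point where $\alpha_s=1$ and all other simple roots vanish. Lemma~\ref{lem:coeff} gives $(k_s+1)A\ge B$. So we may assume that $A>0$.

Let $u$ be the entry of $\bu$ to which $s$ belongs, and put $y=s^{(1)}u$. Consider the sections $p=\tilde1$ and $q=g1$ of $\vartheta_sE^u=\bigoplus_xV_x\otimes E^x$. Write $q=q'+q''$, where $q''$ is the component in $V_y\otimes E^y$. As $V_y$ lies in degree one, $q''\in V_y\otimes1$. So $\pr{q''}{q''}=\kappa\,\xi_y$ for some $\kappa\in\RR$.

By Theorem~\ref{thm:local}, only the summands $x=su$ and $x=y$ can have a nonzero stalk at $y$, and the first of these stalks is spanned by $p$. Orthogonal projection at $y$ therefore gives
\[
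\kappa\,\Delta_y=\alpha_s\,\xi_u(y)-\frac{\xi_u(y)^2}{\xi_{su}(y)} .
\]
Billey's formula gives $\xi_u(y)=(\alpha_s+\alpha_{s^{(1)}})\,\xi_{su}(y)$ and $\Delta_y=\alpha_{s^{(1)}}\,\xi_u(y)$. So $\kappa=-1$. On $W'W$ we obtain
\[
\pr{q'}{q'}=\alpha_s\xi_u+\xi_y=\zeta_s\xi_u,\qquad\pr{q'}{p}=\xi_u,\qquad\pr pp=\xi_{su}.
\]

Form $M(\vartheta_sE^\bu)$ for the element $x_{\bk'}w$, where $\alpha^{\bk'}=\alpha_s^2\alpha^\bk$. It is polarized on $U_0$, and its degree zero part has dimension at most one. So $Q^0$ has at most one positive eigenvalue in degrees $\le1$. Tensor $q'$ and $\zeta_sp$ with $1$ in the other factors. By \eqref{eq:Q0} and Lemma~\ref{lem:coeff}, their Gram matrix for $Q^0$ is
\[
\begin{pmatrix}A&A\\A&B\end{pmatrix}.
\]
This matrix is not positive definite, and $A>0$. Hence $A\ge B$.
\end{proof}

\end{document}
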